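# The Willmore inequality for conformally flat $n$-tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every conformally flat $n$-torus, $n\ge3$, immersed in a sphere or a Euclidean space of any dimension has Willmore energy at least $(4\pi^2n)^{n/2}$. Equality holds only for Möbius images of the Clifford $n$-torus. Ni, Wang and Xie proved this when the induced metric is flat; we allow an arbitrary conformal factor. We also find the unique minimizer in an explicit family of rectangular conformal classes, and prove a sharp systolic lower bound for the energy.

## 1. Introduction

All immersions are smooth. Let $f:M^n\to\mathbb S^N$ be an immersion of a closed manifold, with trace-free second fundamental form $\mathring B$. Its Willmore energy is

$$\mathcal W(f)=\Big(\frac n{n-1}\Big)^{n/2}\int_M|\mathring B|^n\,dV .$$

This energy is conformally invariant, so immersions into $\mathbb R^N$ are included by stereographic projection. The Clifford $n$-torus $\mathbb S^1(1/\sqrt n)^n\subset\mathbb S^{2n-1}$ has energy $(4\pi^2n)^{n/2}$.

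### Known results

For $n=2$, the inequality $\mathcal W\ge8\pi^2$ for tori is the Willmore conjecture. It was proved for flat tori by Chen [2] and Li–Yau [7], for certain conformal classes by Li–Yau and Montiel–Ros [9], and in $\mathbb S^3$ by Marques–Neves [8]. A recent preprint of Ni–Wang [11] proves it in every codimension. Since every 2-torus is conformal to a flat one, the gap between the flat case and the full conjecture is exactly the conformal factor.

For $n\ge3$, the best result I know is due to Ni–Wang–Xie [12, Theorem 3.1]. They prove $\mathcal W\ge(4\pi^2n)^{n/2}$, with its equality case, for Möbius images of *isometric* immersions of flat $n$-tori into Euclidean space.

### New results

**Theorem 1.** *Let $n\ge3$, and let $f:T^n\to\mathbb S^N$ be an immersion whose induced metric is locally conformally flat. Then*

$$\mathcal W(f)\ge(4\pi^2n)^{n/2}.$$

*Equality holds if and only if $f$ is an embedding onto a Möbius image of the Clifford $n$-torus.*

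Together with [11], this gives the inequality for conformally flat tori in every dimension $n\ge 2$ and every codimension. Our proof uses neither [11] nor [12]. It does not address tori of dimension $n\geq3$ that are not conformally flat.

We prove a stronger, quadratic inequality. Let $T=\mathbb R^n/\Lambda$ carry its flat metric $g_0$, of volume $V$, and write $\mathbb E$ for the mean over $T$. For a conformal immersion $f:T\to\mathbb S^N$ with induced metric $e^{2\varphi}g_0$, put

$$q=\frac n{n-1}\,e^{2\varphi}|\mathring B|^2,\qquad \mathcal E(f)=\mathbb E\,q .$$

By Hölder's inequality,

$$\mathcal W(f)=V\,\mathbb E\,q^{n/2}\ge V\,\mathcal E(f)^{n/2}.\tag{1}$$

In the next three theorems, $n\ge3$ and $f:T\to\mathbb S^N$ is any conformal immersion.

**Theorem 2.** *We have $\mathcal E(f)\ge4\pi^2n\,V^{-2/n}$, with the same equality case as in Theorem 1.*

**Theorem 3.** *Let $\Lambda=\bigoplus_i2\pi r_i\mathbb Z e_i$ be rectangular, and suppose $\max_i r_i^2\le\frac12\sum_ir_i^2$. Then*

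$$\mathcal E(f)\ge\sum_ir_i^{-2},\qquad \mathcal W(f)\ge(2\pi)^n\,r_1\cdots r_n\Big(\sum_ir_i^{-2}\Big)^{n/2}.$$

*Equality holds in either inequality if and only if $f$ is Möbius congruent to the product of circles*

$$x\mapsto|r|^{-1}\big(r_i\cos(x_i/r_i),\,r_i\sin(x_i/r_i)\big)_{i=1}^n .$$

For surfaces, Ndiaye–Schätzle [10] proved that products of circles minimize in rectangular conformal classes sufficiently close to the square one. The range in Theorem 3 is explicit and independent of the codimension.

**Theorem 4.** *Let $L$ be the length of a shortest nonzero vector of $\Lambda$. Then $\mathcal W(f)>(2\pi)^nV/L^n$, and the constant $(2\pi)^n$ is optimal.*

By Mahler's compactness criterion, a bound on $\mathcal W$ therefore confines the conformal class of $T$ to a compact set.

Theorem 1 cannot be obtained by reducing to isometric immersions within each conformal class. In Section 8 we construct conformal immersions with less energy than every isometric immersion of the same flat torus into Euclidean space.

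### Method

We write $\mathcal E(f)$ as the sum of the entries of a Möbius invariant matrix whose off-diagonal entries are nonnegative. The invariance lets us normalize $f$ by a different Möbius transformation on each translate of each subtorus. We add the resulting estimates along a flag of subtori, and use Fenchel's theorem for the last, one-dimensional, subtorus.

Several ingredients have precedents:

- Balancing by Möbius transformations is due to Hersch [5] and Li–Yau [7].
- Combining balancing with an anisotropic Fourier estimate is an idea of Montiel–Ros [9].
- The condition $2K_i\le\sum_jK_j$ in Lemma 7 appears in the Reilly-type inequalities of Chen–Wang [3].
- Our flag comes from Korkine–Zolotarev reduction of the dual lattice. That reduction is applied to $\Lambda$ itself in [12], for $n\le5$.
- Fenchel's theorem is also used in [11], for a different curve.

## 2. A Möbius invariant matrix

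Fix an orthonormal basis $e_1,\dots,e_n$ of $\mathbb R^n$. Subscripts on $f$, $\varphi$ and $Y$ denote partial derivatives in these directions. Put

$$u=e^\varphi,\qquad v_i=u^{-1}f_i,\qquad b_{ij}=u^{-1}B(\partial_i,\partial_j),$$

where $B$ is the second fundamental form of $f$ in $\mathbb S^N$. The vectors $f,v_1,\dots,v_n$ are orthonormal, and each $b_{ij}$ is orthogonal to all of them. We have

$$f_{ij}=u\,b_{ij}-u^2\delta_{ij}f+\varphi_if_j+\varphi_jf_i-\delta_{ij}\sum_k\varphi_kf_k,\tag{2}$$

$$q=\frac n{n-1}\Big(\sum_{i,j}|b_{ij}|^2-\frac1n\Big|\sum_ib_{ii}\Big|^2\Big).\tag{3}$$

We use the standard light-cone model of Möbius geometry. Give $\mathbb R\oplus\mathbb R^{N+1}$ the Lorentz product $\langle(a,p),(a',p')\rangle=-aa'+p\cdot p'$, and set

$$Y=u^{-1}(1,f).$$

This is the unique positive multiple of $(1,f)$ with $\langle Y_i,Y_j\rangle=\delta_{ij}$. Every Möbius transformation $\sigma$ of $\mathbb S^N$ is induced by a linear Lorentz transformation $A$ that preserves the future light cone. By uniqueness, the lift of $\sigma\circ f$ is $AY$. Hence the functions

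$$P_{ij}=\langle Y_{ii},Y_{jj}\rangle$$

are **pointwise unchanged** when $f$ is replaced by $\sigma\circ f$.

**Lemma 5.** *We have $P_{ij}\ge0$ for $i\ne j$, and $q=\sum_{i,j}P_{ij}$. For $K\in\mathbb R^n$ with $\kappa=\sum_iK_i$,*

$$\sum_{i,j}K_iK_jP_{ij}=\Big|\sum_iK_ib_{ii}\Big|^2+\kappa^2\big(u^2+|\nabla\varphi|^2\big)+2\kappa\sum_iK_i(\varphi_{ii}-\varphi_i^2).\tag{4}$$

*Proof.* Put $\Phi_{ij}=\varphi_{ij}-\varphi_i\varphi_j$ and $Z=(0,\,uf+\sum_k\varphi_kv_k)$. By (2),

$$Y_{ij}=(0,b_{ij})-\Phi_{ij}Y-\delta_{ij}Z .$$

Here $\langle Y,Y\rangle=0$, $\langle Y,Z\rangle=1$ and $\langle Z,Z\rangle=u^2+|\nabla\varphi|^2$, while $(0,b_{ij})$ is orthogonal to $Y$ and $Z$. Therefore

$$\langle Y_{ij},Y_{kl}\rangle=b_{ij}\cdot b_{kl}+\delta_{ij}\delta_{kl}(u^2+|\nabla\varphi|^2)+\delta_{ij}\Phi_{kl}+\Phi_{ij}\delta_{kl}.\tag{5}$$

This gives (4).

The expression $\langle Y_{ij},Y_k\rangle$ is symmetric in $i,j$. It is skew in $j,k$, because $\langle Y_j,Y_k\rangle$ is constant. So it vanishes. Differentiating once more gives

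$$P_{ij}=-\langle Y_{iij},Y_j\rangle=\langle Y_{ij},Y_{ij}\rangle .$$

For $i\neq j$, this equals $|b_{ij}|^2\ge0$ by (5). Finally, (5) gives

$$\Big(1-\frac1n\Big)\sum_{i,j}P_{ij}=\sum_{i,j}\langle Y_{ij},Y_{ij}\rangle-\frac1n\sum_{i,j}\langle Y_{ii},Y_{jj}\rangle=\sum_{i,j}|b_{ij}|^2-\frac1n\Big|\sum_ib_{ii}\Big|^2 .$$

By (3), $q=\sum_{i,j} P_{ij}$. ∎

Define

$$t_{ij}=\mathbb E\,P_{ij},\qquad t(K)=\sum_{i,j}K_iK_jt_{ij},\qquad D_i=\mathbb E\,\varphi_i^2 .$$

Then

$$\mathcal E(f)=\sum_{i,j}t_{ij},\qquad t_{ij}\ge0\quad(i\ne j).\tag{6}$$

The diagonal entries $t_{ii}$ can be negative. The numbers $t_{ij}$ are Möbius invariant, but the numbers $D_i$ are not.

## 3. Two estimates

**Lemma 6.** *For each $i$ we have $t_{ii}+D_i\ge0$. If $Le_i\in\Lambda$ for some $L>0$, then $t_{ii}+D_i\ge(2\pi/L)^2$.*

*Proof.* By (2), $\partial_iv_i=b_{ii}-uf-\sum_{k\ne i}\varphi_kv_k$. Comparing with (4) for $K=e_i$ gives

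$$P_{ii}=|\partial_iv_i|^2+2\varphi_{ii}-\varphi_i^2 .$$

Hence $t_{ii}+D_i=\mathbb E|\partial_iv_i|^2\ge0$.

Suppose $Le_i\in\Lambda$. For each $p\in T$, the map $s\mapsto f(p+se_i)$, $0\le s\le L$, is a regular closed curve in $\mathbb R^{N+1}$ with unit tangent $v_i$. By the Fenchel–Borsuk theorem [1], its total curvature $\int_0^L|\partial_iv_i|\,ds$ is at least $2\pi$. Apply the Cauchy–Schwarz inequality and average over $p$. ∎

We use Hersch's lemma [5, 7] in the following form: a probability measure on $\mathbb S^N$ without atoms can be moved by a Möbius transformation to one whose centre of mass is $0$. We call $f$ *balanced* if $\mathbb Ef=0$.

A *frequency* of a flat torus $U/\Lambda'$ is a vector $\xi\in U$ with $\xi\cdot\Lambda'\subset2\pi\mathbb Z$.

**Lemma 7.** *Suppose $U=\operatorname{span}(e_k,\dots,e_n)$ is spanned by vectors of $\Lambda$, and let $S=U/(\Lambda\cap U)$. Let $\lambda_k,\dots,\lambda_n>0$ satisfy*

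$$\sum_{i\ge k}\frac{\xi_i^2}{\lambda_i}\ge1\quad\text{for every nonzero frequency $\xi$ of }S.\tag{7}$$

*Put $\tau=\sum_{i\ge k}1/\lambda_i$. Let $K\in[0,\infty)^n$ have $K_i=0$ for $i<k$, and put $\kappa=\sum_i K_i$.*

**(a)** *If $2K_i\le\kappa$ for all $i$, then $t(K)\ge\kappa^2/\tau$.*

**(b)** *If $k=1$, $f$ is balanced, and $\kappa-K_i\ge1$ for all $i$, then*

$$t(K)\ge\frac{\kappa^2}\tau+\sum_i(1-K_i^2)D_i .$$

*If equality holds here, then $\sum_i\xi_i^2/\lambda_i=1$ for every $\xi$ occurring in the Fourier series of $f$.*

*Proof.* Let $S'$ be a translate of $S$ in $T$, and write $\mathbb E_{S'}$ for the mean over $S'$. Suppose first that $\mathbb E_{S'}f=0$. Expand $f|_{S'}$ in a Fourier series. By Parseval's identity and (7),

$$1=\sum_{\xi\ne0}|\hat f(\xi)|^2\le\sum_{\xi\neq0}|\hat f(\xi)|^2\sum_{i\ge k}\frac{\xi_i^2}{\lambda_i}=\sum_{i\ge k}\frac{\mathbb E_{S'}|f_i|^2}{\lambda_i}=\tau\,\mathbb E_{S'}u^2 .\tag{8}$$

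Now average (4) over $S'$. The functions $\varphi_{ii}$ with $i\ge k$ have mean zero on $S'$, so

$$\mathbb E_{S'}\sum_{i,j}K_iK_jP_{ij}\ \ge\ \frac{\kappa^2}\tau+\sum_{i\ge k}\kappa(\kappa-2K_i)\,\mathbb E_{S'}\varphi_i^2 .\tag{9}$$

For (b), take $S'=T$ and use

$$\kappa(\kappa-2K_i)=(\kappa-K_i)^2-K_i^2\ge1-K_i^2.$$

Since $\kappa>0$, equality in (b) forces equality in (8). This gives the last assertion.

For (a), fix any translate $S'$. Since $f|_{S'}$ is an immersion, the push-forward of the flat measure of $S'$ has no atoms. Choose a Möbius transformation $\sigma$ with $\mathbb E_{S'}(\sigma\circ f)=0$. Apply (9) to $\sigma\circ f$ and discard the last sum, which is nonnegative. The functions $P_{ij}$ are the same for $f$ and $\sigma\circ f$, so

$$\mathbb E_{S'}\sum_{i,j}K_iK_jP_{ij}\ge\kappa^2/\tau$$

holds for $f$ itself. This inequality does not involve $\sigma$, and it holds for every $S'$. Average it over $T/S$. ∎

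## 4. Proofs of Theorems 3 and 4

In both proofs we may assume that $f$ is balanced.

*Proof of Theorem 3.* The frequencies of $T$ satisfy $r_i\xi_i\in\mathbb Z$, so (7) holds with $k=1$ and $\lambda_i=r_i^{-2}$. Let $\rho=\max_ir_i$ and $K_i=r_i^2/\rho^2$. Then $K_i\le1$, and $\kappa\ge2$ by hypothesis. Also

$$\kappa^2/\tau=\rho^{-4}\sum_ir_i^2=\sum_iK_i^2r_i^{-2}.$$

By (6), Lemma 7(b) and Lemma 6, in that order,

$$\begin{aligned}\mathcal E(f)&\ge t(K)+\sum_i(1-K_i^2)t_{ii}\\&\ge\sum_iK_i^2r_i^{-2}+\sum_i(1-K_i^2)(t_{ii}+D_i)\ \ge\ \sum_ir_i^{-2}.\end{aligned}$$

The bound for $\mathcal W$ follows from (1).

If equality holds in either bound, it holds in Lemma 7(b). Then only the frequencies $\pm e_i/r_i$ occur, so

$$f=\sum_i\big(\alpha_i\cos(x_i/r_i)+\beta_i\sin(x_i/r_i)\big),\qquad\alpha_i,\beta_i\in\mathbb R^{N+1}.$$

For every $i$, the function $u=|f_i|$ depends only on $x_i$. Hence $u$ is constant, $\alpha_i\perp\beta_i$, and $|\alpha_i|=|\beta_i|=ur_i$. The identities $f_i\cdot f_j=0$ for $i\ne j$ show that the planes $\operatorname{span}(\alpha_i,\beta_i)$ are mutually orthogonal. So $f$ is congruent to the product of circles.

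Conversely, the lift of the product is $Y=\big(|r|,(r_i\cos(x_i/r_i),r_i\sin(x_i/r_i))_i\big)$. It has constant $q=\langle\Delta Y,\Delta Y\rangle=\sum_i r_i^{-2}$, so both equalities hold. ∎

*Proof of Theorem 4.* Choose the basis so that $Le_n\in\Lambda$. Condition (7) holds for $k=1$ if all $\lambda_i$ equal the first positive Laplace eigenvalue of $T$. Take $K=(1,\dots,1,0)$. Since $n\ge3$, Lemma 7(b) applies and gives $t(K)>D_n$. By (6) and Lemma 6,

$$\mathcal E(f)\ge t(K)+t_{nn}>D_n+t_{nn}\ge(2\pi/L)^2 .$$

Now use (1). Products of circles with radii $(R,\dots,R,1)$, $R\to\infty$, show that the constant is optimal. ∎

## 5. A lower bound for an arbitrary lattice

### The flag of subtori

Let $\Gamma$ be the lattice of frequencies of $T$. Its covolume is $(2\pi)^n/V$. We choose the basis $e_1,\dots,e_n$ inductively, starting from $U_1=\mathbb R^n$ and $\Gamma_1=\Gamma$.

Given the lattice $\Gamma_k\subset U_k$, write one of its shortest nonzero vectors as $a_ke_k$, with $a_k>0$ and $|e_k|=1$. Let $U_{k+1}=U_k\cap e_k^\perp$, and let $\Gamma_{k+1}$ be the orthogonal projection of $\Gamma_k$ to $U_{k+1}$. A shortest vector is primitive, so $\Gamma_{k+1}$ is a lattice of covolume $\operatorname{covol}(\Gamma_k)/a_k$. Thus $a_1\cdots a_n=(2\pi)^n/V$.

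Since $\Gamma_k$ is the projection of $\Gamma$ to $U_k$,

$$\Lambda\cap U_k=\{v\in U_k:\ v\cdot\Gamma_k\subset2\pi\mathbb Z\}.$$

So $S_k=U_k/(\Lambda\cap U_k)$ is a subtorus of $T$ with frequency lattice $\Gamma_k$. In particular, $(2\pi/a_n)e_n\in\Lambda$.

Put $\lambda_k=\max(a_1^2,\dots,a_k^2)$. Then

$$\lambda_1\le\dots\le\lambda_n,\qquad(\lambda_1\cdots\lambda_n)^{1/n}\ge4\pi^2V^{-2/n}.\tag{10}$$

Call $k$ a *record* if $k=1$ or $\lambda_k>\lambda_{k-1}$. At a record, $\lambda_k=a_k^2$.

**Lemma 8.** *If $k$ is a record, then $\lambda_k,\dots,\lambda_n$ satisfy (7) on $S_k$.*

*Proof.* Let $0\ne\xi\in\Gamma_k$. Let $j$ be the largest index with $\xi_j\ne0$, and let $l$ be the largest record with $l\le j$. Then $l\ge k$ and $\lambda_l=\dots=\lambda_j=a_l^2$. The projection of $\xi$ to $U_l$ is a nonzero vector of $\Gamma_l$, so $\sum_{i=l}^j\xi_i^2\ge a_l^2$. Divide by $a_l^2$. ∎

### The weights

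The following definitions make sense for any sequence $0<\lambda_1\le\dots\le\lambda_n$. For $1\le k\le n-1$, set

$$c_k=\Big(\sum_{i>k}\frac1{\lambda_i}\Big)^{-1},\qquad y_k=\max(\lambda_k,c_k),\qquad \delta_k=\frac{(y_k-\lambda_k)^2}{y_k+\lambda_k}.$$

Note that $\lambda_k\le y_k\le\lambda_{k+1}$. Starting from $s_0=0$, define

$$\theta_k=1-\frac{s_{k-1}}{\lambda_k^2},\qquad s_k=s_{k-1}+\theta_ky_k^2=(1-\theta_k)\lambda_k^2+\theta_ky_k^2 .\tag{11}$$

By induction,

$$0\le\theta_k\le1,\qquad\lambda_k^2\le s_k\le\lambda_{k+1}^2 .\tag{12}$$

We have $\theta_1=1$. If $k$ is not a record, then (12) gives $s_{k-1}=\lambda_k^2$, so $\theta_k=0$. Finally, put

$$F(\lambda)=\sum_{i=1}^n\lambda_i-\sum_{k=1}^{n-2}\theta_k\delta_k-\theta_{n-1}\min(\delta_{n-1},\lambda_{n-1}).$$

**Proposition 9.** *For $n\ge3$, every conformal immersion $f:T\to\mathbb S^N$ satisfies $\mathcal E(f)\ge F(\lambda)$.*

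*Proof.* Assume that $f$ is balanced. For $1\le k\le n-1$, let

$$K^{(k)}=\Big(0,\dots,0,\,1,\,\frac{y_k}{\lambda_{k+1}},\dots,\frac{y_k}{\lambda_n}\Big),$$

with the entry $1$ in position $k$. Its entries lie in $[0,1]$, and their sum is $\kappa_k=1+y_k/c_k\ge2$. So $2K^{(k)}_i\le\kappa_k$ and $\kappa_k-K^{(k)}_i\ge1$ for all $i$.

With $\tau_k=1/\lambda_k+1/c_k$, we have

$$\frac{\kappa_k^2}{\tau_k}=\lambda_k+\frac{y_k^2}{c_k}-\delta_k=\sum_i\lambda_i\big(K_i^{(k)}\big)^2-\delta_k .\tag{13}$$

To check the first equality, note that if $y_k=\lambda_k$, both sides are $\lambda_k+\lambda_k^2/c_k$. If $y_k=c_k$, both sides are $4\lambda_kc_k/(\lambda_k+c_k)$.

Fix $m\in\{n-2,n-1\}$. Since $n\ge3$, we have $m\ge1$. Define

$$M_{ij}=\sum_{k=1}^m\theta_kK_i^{(k)}K_j^{(k)} .$$

By (11) and (12),

$$M_{ii}=\frac{s_{i-1}}{\lambda_i^2}+\theta_i=1\quad(i\le m),\qquad M_{ii}=\frac{s_m}{\lambda_i^2}\le1\quad(i>m).$$

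The matrix $M$ is positive semidefinite, so $M_{ij}\le1$ for all $i,j$. Hence (6) gives

$$\mathcal E(f)\ge\sum_{k=1}^m\theta_k\,t(K^{(k)})+\sum_i(1-M_{ii})\,t_{ii}.$$

Only records contribute to the first sum, so Lemma 8 allows us to use Lemma 7. Apply part (b) for $k=1$ and part (a) for the records $k\geq2$. Since $\theta_1=1$, we have $1-(K_i^{(1)})^2\ge1-M_{ii}$. With (13), we obtain

$$\mathcal E(f)\ge\sum_i\lambda_iM_{ii}-\sum_{k=1}^m\theta_k\delta_k+\sum_{i>m}(1-M_{ii})(t_{ii}+D_i).\tag{14}$$

Suppose $\lambda_n=\lambda_{n-1}$, and take $m=n-1$. Then $M_{nn}=1$ by (12), and $\delta_{n-1}=0$. So (14) is the claim.

Suppose instead that $\lambda_n>\lambda_{n-1}$. Then $\lambda_n=a_n^2$, and Lemma 6 gives $t_{nn}+D_n\ge\lambda_n$. With $m=n-1$, (14) yields

$$\mathcal E(f)\ge\sum_i\lambda_i-\sum_{k=1}^{n-2}\theta_k\delta_k-\theta_{n-1}\delta_{n-1}.$$

With $m=n-2$, we have $1-M_{n-1,n-1}=\theta_{n-1}$. Also $t_{n-1,n-1}+D_{n-1}\ge0$ by Lemma 6. Then (14) yields

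$$\mathcal E(f)\ge\sum_i\lambda_i-\sum_{k=1}^{n-2}\theta_k\delta_k-\theta_{n-1}\lambda_{n-1}.$$

The larger of these two lower bounds is $F(\lambda)$. ∎

## 6. A refinement of the AM–GM inequality

**Proposition 10.** *Let $n\ge3$ and $0<\lambda_1\le\dots\le\lambda_n$. Then $F(\lambda)\ge n(\lambda_1\cdots\lambda_n)^{1/n}$, with equality only if all $\lambda_i$ are equal.*

*Proof.* Let

$$R_k=\sum_{i\ge k}\lambda_i-(n-k+1)\Big(\prod_{i\ge k}\lambda_i\Big)^{1/(n-k+1)} .$$

We prove the inequalities

$$R_k-R_{k+1}\ge\theta_k\delta_k\qquad(1\le k\le n-3),\tag{15}$$

$$R_{n-2}\ge\theta_{n-2}\delta_{n-2}+\theta_{n-1}\min(\delta_{n-1},\lambda_{n-1}).\tag{16}$$

We also show that (15) is strict unless $\lambda_k=\dots=\lambda_n$, and that (16) is strict unless $\lambda_{n-2}=\lambda_{n-1}=\lambda_n$. Adding these inequalities proves the proposition.

**Proof of (15).** Let $p=n-k$, and let $G$ be the geometric mean of $\lambda_{k+1},\dots,\lambda_n$. By AM–GM,

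$$(p-1)G+2\sqrt{\lambda_kG}\ge(p+1)(\lambda_kG^p)^{1/(p+1)}.$$

Therefore

$$R_k-R_{k+1}=\lambda_k+pG-(p+1)(\lambda_kG^p)^{1/(p+1)}\ge\big(\sqrt G-\sqrt{\lambda_k}\big)^2 .$$

The right side is positive unless $\lambda_k=\dots=\lambda_n$. This settles the case $\delta_k=0$.

If $\delta_k>0$, then $y_k=c_k>\lambda_k$. The geometric mean is at least the harmonic mean, so $G\ge pc_k\ge2c_k$. Hence

$$\theta_k\delta_k\le\delta_k\le\big(\sqrt{2c_k}-\sqrt{2\lambda_k}\big)^2<\big(\sqrt G-\sqrt{\lambda_k}\big)^2 .$$

**Proof of (16).** By scaling, assume $(\lambda_{n-2},\lambda_{n-1},\lambda_n)=(a,1,z)$ with $0<a\le1\le z$. Put

$$R(x)=x+1+z-3(xz)^{1/3},\qquad \ell=\min\Big(\frac{(z-1)^2}{z+1},\,1\Big).$$

Then $R_{n-2}=R(a)$ and $\min(\delta_{n-1},\lambda_{n-1})=\ell$.

*Step 1.* We show that

$$R(x)\ge(1-x^2)\,\ell\qquad(0<x\le1),\tag{17}$$

with equality only if $x=z=1$.

Let $d=1+z-2\ell$. We first check that $d\ge2$ and $d^2(1+2\ell)\ge4z$.

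- If $z\ge3$, then $\ell=1$ and $d=z-1\ge2$. Moreover $3d^2-4z=(3z-1)(z-3)\ge0$.
- If $1\le z\le3$, then $\ell=(z-1)^2/(z+1)\le(z-1)/2$, so $d\ge2$. Using $4z=(1+z)^2-(1+z)\ell$, we get
$$d^2(1+2\ell)-4z=\ell\,\big(2d(d-1)-(1+z)\big)\ge0 .$$

By AM–GM,

$$3(xz)^{1/3}\le(1+2\ell)x+2\sqrt{z/(1+2\ell)}\le(1+2\ell)x+d .$$

Hence $R(x)\ge2(1-x)\ell\ge(1-x^2)\ell$. Equality in (17) forces $(1-x)^2\ell=0$. Then $R(x)=0$, and so $x=z=1$.

*Step 2.* Write $c=c_{n-2}=z/(1+z)<1$, $y=\max(a,c)$, $\delta=\delta_{n-2}$ and $\theta=\theta_{n-2}$. By (11),

$$\theta_{n-1}=(1-\theta)(1-a^2)+\theta(1-y^2).$$

So the right side of (16) is the convex combination

$$(1-\theta)\big[(1-a^2)\ell\big]+\theta\big[\delta+(1-y^2)\ell\big].\tag{18}$$

If $a\ge c$, both brackets equal $(1-a^2)\ell$, and Step 1 finishes the proof.

Suppose $a<c$. The first bracket is less than $R(a)$ by Step 1. For the second, consider

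$$h(x)=R(x)-\frac{(c-x)^2}{c+x},\qquad h'(x)=\frac{4c^2}{(c+x)^2}-\Big(\frac z{x^2}\Big)^{1/3}.$$

We have $z\ge4c^2$, and $(c+x)^3>4c^2x$ for $x>0$. Thus

$$\Big(\frac z{x^2}\Big)^{1/3}\ge\Big(\frac{4c^2}{x^2}\Big)^{1/3}>\frac{4c^2}{(c+x)^2},$$

and $h$ is strictly decreasing. By (17) at $x=c$,

$$R(a)-\delta=h(a)>h(c)=R(c)\ge(1-c^2)\ell .$$

So both brackets in (18) are less than $R(a)$. This proves (16) and its equality statement. ∎

## 7. Proofs of Theorems 2 and 1

*Proof of Theorem 2.* Propositions 9 and 10, together with (10), give

$$\mathcal E(f)\ge F(\lambda)\ge n(\lambda_1\cdots\lambda_n)^{1/n}\ge4\pi^2n\,V^{-2/n}.$$

Suppose equality holds, and balance $f$. Then all $\lambda_i$ equal one number $\mu$, with $\mu^{n/2}=\operatorname{covol}\Gamma$ and $\mathcal E(f)=n\mu$. So equality holds in Lemma 7(b) for $K=(1,\dots,1)$. Every frequency occurring in $f$ therefore has length $\sqrt\mu$.

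These frequencies span $\mathbb R^n$, since otherwise $f$ would be constant in some direction. Choose independent ones $\eta_1,\dots,\eta_n$. By Hadamard's inequality,

$$\mu^{n/2}=\prod_i|\eta_i|\ge|\det(\eta_1,\dots,\eta_n)|\ge\operatorname{covol}\Gamma=\mu^{n/2}.$$

So the $\eta_i$ are orthogonal and form a basis of $\Gamma$. Thus $\Lambda$ is cubic, and equality holds in Theorem 3 with all $r_i=\mu^{-1/2}$. Hence $f$ is Möbius congruent to the Clifford embedding.

Conversely, suppose $f$ is a conformal embedding onto a Möbius image of the Clifford torus. By Liouville's theorem, a conformal diffeomorphism between flat tori is a homothety. So $f$ is Möbius congruent to the product of circles on a cubic torus, and equality holds by Theorem 3. ∎

*Proof of Theorem 1.* We use the following theorem of Kuiper [6], extended by Goldman [4] to virtually nilpotent holonomy: a closed locally conformally flat manifold of dimension $n\ge3$ with abelian fundamental group is finitely and conformally covered by the round sphere, a flat torus, or a Hopf manifold $\mathbb S^1\times\mathbb S^{n-1}$.

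Since $T^n$ is aspherical, its universal cover with the induced conformal structure is therefore Euclidean $\mathbb R^n$. The deck transformations are similarities, by Liouville's theorem. They act freely, so they are isometries. By Bieberbach's theorem, they include a full lattice of translations. Every deck transformation commutes with this lattice, and so is itself a translation.

Thus, after a diffeomorphism of the domain, $f$ is a conformal immersion of some $\mathbb R^n/\Lambda$. By (1) and Theorem 2,

$$\mathcal W(f)\ge V\big(4\pi^2n\,V^{-2/n}\big)^{n/2}=(4\pi^2n)^{n/2}.$$

Equality forces equality in Theorem 2. Conversely, the Clifford torus attains the bound by Theorem 3. ∎

## 8. The conformal factor can lower the energy

Let $n\ge3$, and let $T$ be the rectangular torus with radii $(R,1,\dots,1)$.

Let $g$ be any isometric immersion of $T$ into Euclidean space. The Gauss equation gives $q=|\Delta g|^2$. By integration by parts and Wirtinger's inequality,

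$$\mathbb E\,q=\sum_{i,j}\mathbb E|\partial_i\partial_jg|^2\ge\sum_{i\ge2}\mathbb E|\partial_i^2g|^2\ge n-1 .$$

Hence $\mathcal W(g)/V\ge(n-1)^{n/2}$.

Now let $\gamma=(\gamma_0,\gamma_1,\gamma_2)$ be a closed unit-speed curve of length $2\pi R$ in the hyperbolic plane

$$-\gamma_0^2+\gamma_1^2+\gamma_2^2=-(n-1),\qquad\gamma_0>0.$$

The map

$$Y=\big(\gamma(x_1),\cos x_2,\sin x_2,\dots,\cos x_n,\sin x_n\big)$$

takes values in the light cone and satisfies $\langle Y_i,Y_j\rangle=\delta_{ij}$. It is therefore the lift of a conformal immersion $f:T\to\mathbb S^{2n-1}$. If $k_\gamma$ is the geodesic curvature of $\gamma$, Lemma 5 gives

$$q=\langle\Delta Y,\Delta Y\rangle=n-1-\frac1{n-1}+k_\gamma^2 .$$

Let $\gamma$ run back and forth along a long geodesic segment, turning at each end through a smooth loop whose shape does not depend on $R$. Then

$$\lim_{R\to\infty}\frac{\mathcal W(f)}V=\Big(n-1-\frac1{n-1}\Big)^{n/2}<(n-1)^{n/2}.$$

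So for large $R$, the immersion $f$ has less energy than every isometric immersion of $T$ into Euclidean space. In particular, it is covered by Theorem 1 but not by [12, Theorem 3.1].
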